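\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Multi-bump standing waves: the sharp topological condition]{Multi-bump standing waves for nonlinear Schr\"odinger equations with a continuous nonlinearity: the sharp topological condition on potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions with $\ell$ bumps of
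\[
-\e^2\Delta v+V(x)v=f(v)\quad\text{in }\R^N,\qquad N\ge2,
\]
which concentrate at a compact set $\M$ of local minima of $V$. The functions $V$ and $f$ are merely continuous, and $f$ satisfies the Berestycki--Lions conditions. We prove that such solutions exist for all small $\e$ whenever $\M$ is not a disjoint union of fewer than $\ell$ cell-like sets, and that no weaker condition on the homeomorphism type of $\M$ suffices in all dimensions. For $N=2,3$ we determine exactly which compact sets of measure zero carry such solutions for every potential: those which are not disjoint unions of fewer than $\ell$ cellular sets.
\end{abstract}
\maketitle

\section{Introduction}
Standing waves of the nonlinear Schr\"odinger equation
\[
i\hbar\,\partial_t\psi+\frac{\hbar^2}{2}\Delta\psi-V(x)\psi+f(\psi)=0
\]
are solutions of the form $\psi=e^{-iEt/\hbar}v(x)$. After absorbing $E$ into $V$, the search for positive standing waves with small $\hbar$ becomes the singular perturbation problem
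\begin{equation}\label{SPP}
-\e^2\Delta v+V(x)v=f(v),\qquad v>0,\qquad v\in H^1(\R^N).
\end{equation}
We take $N\ge2$ and assume:
\begin{enumerate}[(V1)]
\item $V\in C(\R^N)$ and $V_0=\inf V>0$;
\item $m=\inf_OV<\min_{\partial O}V$ for some bounded domain $O$.
\end{enumerate}
Put $\M_a=\{x\in O\mid V(x)\le a\}$. The compact set $\M=\M_m$ is the \emph{well}. On $f$ we impose the conditions of Berestycki and Lions \cite{BL}:
\begin{enumerate}[(f1)]
\item $f\in C(\R)$ and $f(t)=o(t)$ as $t\to0$;
\item $|f(t)|\le C(1+t^p)$ for $t\ge0$, with some $p>1$, where $p<\frac{N+2}{N-2}$ if $N\ge3$;
\item $F(t_0)>\frac m2t_0^2$ for some $t_0>0$, where $F(t)=\int_0^tf$.
\end{enumerate}
Let $S_m$ be the set of positive radial least energy solutions of $-\Delta U+mU=f(U)$. Solutions $v_\e$ of \eqref{SPP}, with $\e\to0$ continuously or along a sequence, form an \emph{$\ell$-bump family at $\M$} if there are $x_\e^j\in\R^N$ and $U_\e^j\in S_m$, $1\le j\le\ell$, such that
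\[
\dist(x_\e^j,\M)\to0,\qquad \frac{|x_\e^i-x_\e^j|}{\e}\to\infty\ \ (i\ne j),\qquad
\Big\|v_\e(\e\,\cdot)-\sum_{j=1}^\ell U_\e^j(\cdot-x_\e^j/\e)\Big\|_{H^1}\to0 .
\]

The study of \eqref{SPP} began with the reduction method of Floer and Weinstein \cite{FW} and the variational methods of Rabinowitz \cite{R} and del Pino and Felmer \cite{DF}. Under (f1)--(f3) alone, every well carries a single-bump family \cite{BJ1,BJT}, the topology of $\M$ gives multiplicity \cite{CJT}, and bumps in separate wells can be glued \cite{BJ2}. Placing several bumps in one well is harder, because positive bumps attract each other. Kang and Wei \cite{KW} showed for power nonlinearities that they can cluster at a local maximum of $V$, but not at a nondegenerate minimum. Byeon and Tanaka \cite{BT} constructed clusters at non-minimal critical points for general $f$, under the additional assumption
\begin{enumerate}
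\item[(f4)] $f\in C^1(\R)$ and $f(t)=o(t^{1+q})$ as $t\to0$, for some $q>0$.
\end{enumerate}
In a well, the attraction must be balanced by the shape of $\M$. This was achieved through symmetry in \cite{B,W}. Dancer, Lam and Yan \cite{DLY} achieved it for power nonlinearities by a reduction, for instance when $\M$ is a closed $C^1$ hypersurface. For Dirichlet problems with explicit nonlinearities on smooth domains, multi-peak solutions were found by Dancer and Yan \cite{DY} when the domain has nontrivial homology, and by Dancer, Hillman and Pistoia \cite{DHP} when it is not contractible.

The closest result to ours is due to Jin \cite{Jin}. He obtains $\ell$-bump families for every $\ell$ if $N\ge3$, $V$ is bounded, (f1)--(f4) hold, and $\M$ is either a closed topological manifold of dimension $d$ or a $d$-dimensional polyhedron with $H_d(\M;\Z_2)\neq0$, where $1\le d<N$. His aim is to find the essential condition on the well. We identify this condition, and we remove (f4).

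A nonempty compact set $K\subset\R^N$ is \emph{cell-like} if its inclusion into each of its neighborhoods is null-homotopic. This property depends only on the homeomorphism type of $K$ \cite{La}. A cell-like set is connected and has no \v Cech cohomology in positive degrees, and a polyhedron is cell-like exactly when it is contractible. We call $K$ \emph{cellular} if each neighborhood of $K$ contains an open neighborhood diffeomorphic to $\R^N$. For $N\ne4$ this is the usual notion, since $\R^N$ then has only one smooth structure. Cellular sets are cell-like, and the converse holds in the plane.

\begin{thm}\label{main}
Let $N\ge2$ and $\ell\ge2$. Assume \textup{(V1), (V2), (f1)--(f3)} and one of the following.
\begin{enumerate}[\upshape(W1)]
\item $\M$ is not a disjoint union of fewer than $\ell$ cell-like sets.
\item For some field $\Bbbk$ there are $a>m$ arbitrarily close to $m$ such that $\M_a$ has nonzero \v Cech cohomology over $\Bbbk$ in some positive degree.
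\item $N\le3$, and $\M$ is not a disjoint union of fewer than $\ell$ cellular sets.
\end{enumerate}
Then \eqref{SPP} has a solution $v_\e$ for every small $\e>0$, and these solutions form an $\ell$-bump family at $\M$.
\end{thm}

All the wells of \cite{Jin} satisfy (W1) for every $\ell$. So do an annulus, a solid torus, a solenoid, the Sierpi\'nski carpet, and every non-contractible connected polyhedron, even an acyclic one. Condition (W3) also covers the non-cellular arc of Fox and Artin \cite{FA} in $\R^3$, although it is homeomorphic to $[0,1]$.

Our second theorem is a converse, and it holds for every admissible $f$.

\begin{thm}\label{converse}
Let $N\ge2$, and let $f$ and $m>0$ satisfy \textup{(f1)--(f3)}. Let $K\subset\R^N$ have Lebesgue measure zero and be a disjoint union of $k$ cellular sets. Then there are a bounded continuous potential $V$, equal to $m$ on $K$, smooth and larger than $m$ off $K$, and a sequence $\e_n\to0$, with the following property. For no $\ell>k$ does \eqref{SPP} have an $\ell$-bump family at $K$ along a subsequence of $(\e_n)$.
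\end{thm}

Fix $f$ and $m$. We say that a nonempty compact set $K$ \emph{forces $\ell$ bumps} if the conclusion of Theorem \ref{main} holds for every $V$ that satisfies (V1) and (V2) with this $m$ and with $\M=K$.

\begin{cor}\label{iff}
Assume \textup{(f1)--(f3)} and let $\ell\ge2$.
\begin{enumerate}[\upshape(i)]
\item Let $N\in\{2,3\}$ and let $K$ have measure zero. Then $K$ forces $\ell$ bumps if and only if it is not a disjoint union of fewer than $\ell$ cellular sets.
\item Let $N\ge5$, and let $K$ lie in a hyperplane or satisfy $\mathcal H^{N-2}(K)=0$. Then $K$ forces $\ell$ bumps if and only if it is not a disjoint union of fewer than $\ell$ cell-like sets.
\end{enumerate}
\end{cor}

Every compact subset of a Euclidean space lies in a hyperplane of a larger one. By (ii), therefore, (W1) is the weakest condition on the homeomorphism type of the well under which Theorem \ref{main} holds in all dimensions. For an individual embedded set two cases remain undecided. One is a set of positive measure that satisfies neither (W1) nor (W3). The other occurs for $N\ge4$: a union of fewer than $\ell$ disjoint cell-like sets that are not all cellular.

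We follow the local deformation scheme of \cite{BT,Jin}, with different ingredients. There, (f4) serves to estimate the interaction of bumps and to apply the moving plane method. We combine bumps by taking their maximum, a device used by Cerami, Passaseo and Solimini \cite{CPS}, which makes the attraction visible without any regularity of $f$. We replace moving planes by Brock's continuous Steiner symmetrization \cite{Br1}, which also yields the nonexistence result behind Theorem \ref{converse}. The topological input consists of two lemmas. Write $\xi(x)=\min_{i\ne j}|x_i-x_j|$ for $x\in(\R^N)^\ell$.

\begin{lem}\label{top1}
Assume \textup{(W1)}. Then there are a field $\Bbbk$, a locally constant sheaf $\LL$ of $\Bbbk$-vector spaces on a neighborhood of $\M^\ell$, and a nonzero class in $H^*(\M^\ell;\LL)$ which vanishes on $\M^\ell\cap\{\xi=0\}$.
\end{lem}

\begin{lem}\label{top2}
Condition \textup{(W3)} implies \textup{(W1)} or \textup{(W2)}.
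\end{lem}

The idea that non-contractibility obstructs a deformation into $\{\xi=0\}$ comes from \cite{DHP}. The use of Haken's finiteness theorem in the proof of Lemma \ref{top2} follows McMillan \cite{Mc2}.

Section \ref{s2} contains preliminaries, and Section \ref{s3} the compactness and gradient estimates. In Section \ref{s4} we construct the initial path and prove an intersection property. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{converse} and Corollary \ref{iff} in Section \ref{s6}. The Appendix contains the proofs of Lemmas \ref{top1} and \ref{top2}.

\section{Preliminaries}\label{s2}
\subsection{Notation}
We write $B_r=B(0,r)$ and $\|u\|^2=\int|\nabla u|^2+V_0u^2$, and $\|\cdot\|_q$ is the $L^q$ norm. We set $f(t)=0$ for $t\le0$, and fix $C_1,t_1>0$ with
\begin{equation}\label{fb}
|f(t)|\le\tfrac{V_0}4|t|+C_1|t|^p\quad(t\in\R),\qquad |f(t)|\le\tfrac{V_0}2t\quad(0\le t\le t_1).
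\end{equation}
Cohomology means sheaf cohomology \cite[Chapter II]{Bre}, which for constant coefficients is \v Cech cohomology. We use its exact sequences, the K\"unneth formula over a field for compact supports, and \emph{continuity}: the cohomology of a decreasing intersection of compact sets is the direct limit of their cohomologies.

\subsection{Limit problems}
For $a>0$ consider
\begin{equation}\label{lim}
-\Delta W+aW=f(W),\qquad W\in H^1(\R^N),
\end{equation}
and put
\[
L_a(u)=\int\tfrac12|\nabla u|^2+\tfrac a2u^2-F(u),\qquad P_a(u)=\|\nabla u\|_2^2-NL_a(u).
\]
A nontrivial solution $W$ is positive, lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$, decays exponentially, and satisfies the Pohozaev identity $P_a(W)=0$. By Harnack's inequality and the interior gradient estimate, $|\nabla W|\le CW$.

Fix $m_1\in(m,\min_{\partial O}V)$ with $F(t_0)>m_1t_0^2/2$. We shall decrease $m_1$ once, in Proposition \ref{class}. For $a\in[m,m_1]$, \eqref{lim} has a least energy solution, and its energy is
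\begin{equation}\label{Ea}
E_a=\min\{L_a(u)\mid u\ne0,\ P_a(u)=0\}>0;
\end{equation}
see \cite{BL,BGK,JT}. Up to translation, every least energy solution is radial and nonincreasing \cite{BJM}. Let $S_a$ be the set of radial ones.

\begin{lem}\label{cpt}
$E_a$ is continuous and strictly increasing on $[m,m_1]$, and $\{(a,U)\mid a\in[m,m_1],\ U\in S_a\}$ is compact in $\R\times H^1$.
\end{lem}
\begin{proof}
If $P_a(u)>0$, then $P_a(\theta u)=0$ for some $\theta\in(0,1)$, so $NE_a<\|\nabla u\|_2^2$. Taking $u\in S_b$ with $b>a$ gives $E_a<E_b$. Each $U\in S_a$ is a limit of functions with $P_a>0$: take $U(\cdot/\lambda)$ with $\lambda\downarrow1$ if $N\ge3$, and $\theta U$ with $\theta\downarrow1$ if $N=2$. Hence $E_a$ is upper semicontinuous.

Let $a_n\to a$ and $U_n\in S_{a_n}$. Then $\|\nabla U_n\|_2^2=NE_{a_n}$ is bounded. If $N\ge3$, the equation and Sobolev's inequality bound $\|U_n\|_2$. Let $N=2$ and suppose $\lambda_n=\|U_n\|_2\to\infty$. The radial functions $w_n=U_n(\lambda_n\cdot)$ are bounded in $H^1$ and satisfy $\int F(w_n)=a_n/2$. By the compactness of the radial embedding into $L^{p+1}$, a weak limit $w$ is nonzero. The rescaled equation gives $aw=f(w)$ a.e., so $w$ omits the values in $(0,t_1)$. This is impossible for a nonzero nonnegative function in $H^1$.

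Thus a subsequence of $U_n$ converges weakly to a solution $U$ of \eqref{lim}. By radial compactness $\int f(U_n)U_n\to\int f(U)U$, so the convergence is strong. Therefore $U\ne0$ and $E_a\le L_a(U)=\lim E_{a_n}\le E_a$.
\end{proof}

\begin{lem}\label{path}
For each $\delta>0$ there are $\kappa>0$ and continuous $\theta,\lambda:[-1,1]\to[\frac12,2]$ such that, for all $a\in[m,m_1]$ and $U\in S_a$, the functions $U^s=\theta(s)U(\cdot/\lambda(s))$ satisfy
\[
\|U^s-U\|\le\delta,\qquad L_a(U^s)\le E_a,\qquad L_a(U^{\pm1})\le E_a-\kappa,\qquad \pm P_a(U^{\pm1})\ge\kappa .
\]
\end{lem}
\begin{proof}
We have
\[
L_a(U(\cdot/\lambda))=\tfrac12\big(N\lambda^{N-2}-(N-2)\lambda^N\big)E_a,\qquad
P_a(U(\cdot/\lambda))=\tfrac{N(N-2)}2(\lambda^N-\lambda^{N-2})E_a .
\]
For $N\ge3$ take $\theta=1$ and $\lambda=1+\delta_1s$ with $\delta_1$ small. For $N=2$, the $\theta$-derivatives of $L_a(\theta U(\cdot/\lambda))$ and $P_a(\theta U(\cdot/\lambda))$ at $\theta=1$ are $2(1-\lambda^2)E_a$ and $4\lambda^2E_a$. Let $(\theta,\lambda)$ run along the broken line through $(1-\delta_2,1-\delta_1)$, $(1,1-\delta_1)$, $(1,1+\delta_1)$, $(1+\delta_2,1+\delta_1)$, with $\delta_1$ and then $\delta_2$ small. The choices are uniform by Lemma \ref{cpt}.
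\end{proof}

\subsection{Continuous Steiner symmetrization}
Let $J\subset\R$ be a finite union of bounded intervals. The set $J^t$, $t\ge0$, is obtained by moving each midpoint $c$ to $ce^{-t}$, merging intervals when they touch, and continuing with the merged intervals. The construction extends to all sets of finite measure. For $w\ge0$ on $\R^N$, one defines $w^t$ by applying it to the sections of the sets $\{w>\lambda\}$ along lines parallel to the $x_1$-axis. We need the following results of Brock \cite{Br1}, in the form collected in \cite[Remark 3, Lemmas 1 and 2]{Br2}. Let $w\ge0$ be Lipschitz with support in $B_\Lambda$.
\begin{enumerate}[(S1)]
\item $w^t$ is equimeasurable with $w$, and $w\mapsto w^t$ commutes with $w\mapsto(w-\tau)_+$ and $w\mapsto\min\{w,\tau\}$.
\item $w^t$ is Lipschitz with support in $B_\Lambda$, $|w^t-w|\le t\Lambda\operatorname{Lip}w$, and $\|\nabla w^t\|_2\le\|\nabla w\|_2$.
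\item Suppose that $w$ is $C^1$ on $\{w>0\}$ and that $\|\nabla w\|_2^2-\|\nabla w^t\|_2^2=o(t)$ for the symmetrization in every direction. Then $\{w>0\}$ is the disjoint union of a set on which $\nabla w=0$ and at most countably many annuli $\{r_k<|x-z_k|<R_k\}$, $r_k\ge0$. On each annulus $w$ is radial about $z_k$ with negative radial derivative, and on the inner ball $\{|x-z_k|\le r_k\}$ it is at least its value on the inner sphere.
\end{enumerate}

For $0<\delta\le1$ let $\Psi_\delta(\tau)$ equal $0$ for $\tau\le\delta$, $(\tau-\delta)^2/(4\delta)$ for $\delta\le\tau\le3\delta$, and $\tau-2\delta$ for $\tau\ge3\delta$. This is a $C^{1,1}$ function.

\begin{lem}\label{sym}
Let $\Lambda\ge1$, $a>0$, $b\ge0$, and let $u>0$ solve $-\Delta u+(a+b|x|^2)u=f(u)$ near $\overline B_\Lambda$. Assume that $u\le M$, $|\nabla u|\le Mu$ and $a+b|x|^2\le M$ in $B_\Lambda$, and that $u<\delta$ on $\partial B_\Lambda$. Put $w=\Psi_\delta(u)$ in $B_\Lambda$ and $w=0$ outside. Then
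\[
\limsup_{t\downarrow0}\frac1t\Big(\|\nabla w\|_2^2-\|\nabla w^t\|_2^2+b\int|x|^2\big(w^2-(w^t)^2\big)\Big)\le C\delta\Lambda^{N+1},
\]
where $C$ depends only on $N$, $f$ and $M$.
\end{lem}
\begin{proof}
In $B_\Lambda$ we have
\[
-\Delta w+(a+b|x|^2)w=f(w+2\delta)+g,\qquad |g|\le C\delta .
\]
Indeed, $g=-2\delta(a+b|x|^2)$ where $u\ge3\delta$. Where $u<3\delta$ every term is $O(\delta)$, including $\Psi_\delta''(u)|\nabla u|^2$. The quadratic form $\int|\nabla w|^2+(a+b|x|^2)w^2$ is convex and $\|w^t\|_2=\|w\|_2$. Hence the expression in parentheses is at most
\[
2\int_{B_\Lambda}\big(f(w+2\delta)+g\big)(w-w^t).
\]
By (S2), the term with $g$ is at most $C\delta\Lambda^{N+1}t$. By (S1), $\int_{B_\Lambda}F(w^t+2\delta)-F(w+2\delta)=0$. Since $\|w^t-w\|_\infty=O(t)$ and $f$ is locally uniformly continuous, the term with $f$ is $o(t)$.
\end{proof}

The next lemma is our substitute for the radial symmetry of positive solutions.

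\begin{lem}\label{convex}
If $a\ge V_0$ and $W>0$ solves \eqref{lim}, then $\{W\ge t\}$ is convex for $0<t\le t_1$.
\end{lem}
\begin{proof}
Otherwise $W$ has a local minimum along some line at a point $x_0$ with $W(x_0)<t_1$. Fix $0<\tau<W(x_0)$. Apply Lemma \ref{sym} with $b=0$, $\Lambda$ large and $\delta=Ce^{-c\Lambda}$. The Dirichlet integral of $w$ is the sum of those of $(w-\tau+2\delta)_+=(W-\tau)_+$ and $\min\{w,\tau-2\delta\}$, and symmetrization increases neither. Letting $\Lambda\to\infty$, we see that (S3) applies to $(W-\tau)_+$.

Call one of the resulting annuli \emph{low} if it meets $\{W<t_1\}$. Note that $\Delta W>0$ on this set. The inner sphere of any annulus meets no annulus, so $\nabla W=0$ on it. If $W<t_1$ there, then $(r^{N-1}W')'>0$ in the annulus, which contradicts $W'<0$. Hence $W\ge t_1$ on the closed inner ball of each annulus. So no low annulus lies in the inner ball of another one, and the open outer balls of the low annuli are pairwise disjoint.

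Take an open ball $B\ni x_0$ on which $\tau<W\le t_2<t_1$. An annulus meeting $B$ is low and has width at least $(t_1-t_2)/\operatorname{Lip}W$, so there are only finitely many such annuli. Their closed outer balls cover $B$, because $B\cap\{\nabla W=0\}$ has no interior. Two of these balls share at most one point, and $B$ minus a finite set is connected. Thus $B$ lies in one of them, and $x_0$ lies in the corresponding annulus. But in an annulus $W$ has no local minimum along any line.
\end{proof}

\subsection{Functional setting}
Let $H_\e$ be the space of $u\in H^1$ with $\|u\|_\e^2=\int|\nabla u|^2+V(\e x)u^2<\infty$. The functional
\[
I_\e(u)=\tfrac12\|u\|_\e^2-\int F(u)
\]
is $C^1$ on $H_\e$, and $\|I_\e'(u)\|$ denotes the dual norm. If $u\neq0$ is a critical point, then $u(\cdot/\e)$ solves \eqref{SPP}.

Put $\sigma=\min_{S_m}\|U\|_2$. We consider functions $u$ with
\begin{equation}\label{rep}
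\Big\|u-\sum_{j=1}^\ell U_j(\cdot-y_j)\Big\|\le\rho,\qquad U_j\in S_m .
\end{equation}
They satisfy $\|u\|\le C_0=\ell\max_{S_m}\|U\|+\rho$. Since $S_m$ is compact, we can fix $R_0$ large and $\rho>0$ small so that \eqref{rep} implies
\begin{equation}\label{mass}
\|u\|_{L^2(B(y_j,R_0))}>\frac\sigma2>\|u\|_{L^2(\R^N\setminus\bigcup_iB(y_i,R_0))},
\end{equation}
and also, for each bounded Lipschitz function $\phi$ that vanishes on $\bigcup_iB(y_i,R_0)$,
\begin{equation}\label{tail}
\int\phi^2\Big(\frac{V_0}4u^2+C_1|u|^{p+1}\Big)\le\frac12\|\phi u\|^2 .
\end{equation}
The latter follows from the inequalities of H\"older and Sobolev, because $u$ is small in $L^{p+1}$ outside the balls.

\begin{lem}\label{nobound}
There is $R\ge9R_0$ with the following property. Let $a\ge V_0$, and let $W>0$ solve \eqref{lim} with $\|W\|\le C_0$. If $W$ has $L^2$ norm at least $\sigma/2$ on both $B(y,R_0)$ and $B(y',R_0)$, then $|y-y'|<R$.
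\end{lem}
\begin{proof}
Fix $0<t\le t_1$ with $t^2|B_{R_0}|\le\sigma^2/8$. By H\"older's inequality, $\{W\ge t\}$ has measure at least $c>0$ in each of the two balls, with $c$ independent of $W$. By Lemma \ref{convex}, it has measure at least $2^{-N}c$ in $B(z,R_0)$ for every $z$ on the segment $[y,y']$. Since $t^2|\{W\ge t\}|\le C_0^2/V_0$, the length of the segment is bounded.
\end{proof}

The constants $R_0,\rho,R$ depend on $V$ only through $m$ and $V_0$. Given a compact set $D\subset\R^N$, define
\[
\hat\rho_\e(u)=\min\Big\{\Big\|u-\sum_{j=1}^\ell U_j(\cdot-y_j)\Big\|\ \Big|\ U_j\in S_m,\ \e y_j\in D,\ \xi(y)\ge R\Big\},
\]
and $Z_\e=\{u\in H_\e\mid\hat\rho_\e(u)<\rho\}$. Except in Section \ref{s6}, we take
\[
D=\M_{m_2},\quad m_2=\tfrac12(m+m_1),\qquad\Omega=\M_{m_1},\qquad \E(x)=\sum_{j=1}^\ell E_{V(x_j)}\quad(x\in\Omega^\ell).
\]
Then $\M\subset\Int D$ and $D\subset\Int\Omega$, and $\E$ is continuous with $\E\ge\ell E_m$.

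\subsection{Local centers of mass}
For $u\in Z_\e$ put $d_u(z)=(\|u\|_{L^2(B(z,R_0))}-\sigma/2)_+$. Suppose \eqref{rep} holds with $\xi(y)\ge R$. By \eqref{mass}, $d_u$ is positive at each $y_j$ and vanishes outside $\bigcup B(y_j,2R_0)$. Let $z_j$ be the barycenter of $d_u$ on $B(y_j,2R_0)$, so that $|z_j-y_j|\le2R_0$. Since $R\ge9R_0$, the unordered set $\Upsilon(u)=\{z_1,\dots,z_\ell\}$ does not depend on the representation \eqref{rep}. It depends continuously on $u$.

Fix a smooth $\psi:[0,\infty)\to[0,\pi/2]$ with $\psi=0$ on $[0,1]$ and $\psi=\pi/2$ on $[2,\infty)$. For an ordering $z$ of $\Upsilon(u)$ put
\[
\Lambda=\min\{\xi(z)/4,\e^{-1/2}\},\qquad \chi_j=\cos\psi(|\cdot-z_j|/\Lambda),\qquad Q_j(u,z)=P_{V(\e z_j)}(\chi_ju).
\]

\begin{lem}\label{lower}
If $u\in Z_\e$, $\xi(z)\ge4\e^{-1/2}$ and $Q_j(u,z)=0$ for all $j$, then $I_\e(u)\ge\E(\e z)-o(1)$ as $\e\to0$, uniformly in $u$.
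\end{lem}
\begin{proof}
Here $\Lambda=\e^{-1/2}$. The function $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$ is smooth and vanishes on the balls $B(y_j,R_0)$. We have
\[
\|u\|_\e^2=\sum_{j=0}^\ell\|\chi_ju\|_\e^2-\int u^2\sum_{j=0}^\ell|\nabla\chi_j|^2 ,
\]
and the last integral is $O(\e)$. At each point at most one $\chi_j$ with $j\ge1$ is nonzero, and $1-\max_{j\ge1}\chi_j\le\chi_0^2$. So \eqref{fb} gives
\[
\Big|F(u)-\sum_{j\ge1}F(\chi_ju)\Big|\le\chi_0^2\Big(\frac{V_0}4u^2+C_1|u|^{p+1}\Big).
\]
By \eqref{tail}, $I_\e(u)\ge\sum_{j\ge1}I_\e(\chi_ju)-O(\e)$. On the support of $\chi_j$ we have $V(\e x)=V(\e z_j)+o(1)$. As $\chi_ju\ne0$, \eqref{Ea} yields $I_\e(\chi_ju)\ge E_{V(\e z_j)}-o(1)$.
\end{proof}

\section{A gradient estimate for the energy functional}\label{s3}
The first two results of this section hold for any compact set $D$.

\begin{prop}\label{cc}
Let $\e_n\to0$, and let $u_n\in H_{\e_n}$ satisfy \eqref{rep} with centers $y^n$ such that $\e_ny_j^n\in D$ and $\xi(y^n)\ge R$. Assume that $\sup I_{\e_n}(u_n)<\infty$ and $\|I_{\e_n}'(u_n)\|\to0$. Then, along a subsequence, $\xi(y^n)\to\infty$, $\e_ny_j^n\to x_j$, and
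\[
\Big\|u_n-\sum_jW_j(\cdot-y_j^n)\Big\|\to0,\qquad I_{\e_n}(u_n)\to\sum_jL_{V(x_j)}(W_j),
\]
where $W_j>0$ solves \eqref{lim} with $a=V(x_j)$. If the $u_n$ are critical points, then $u_n\le C\sum_je^{-c|x-y_j^n|}$ for large $n$, with $C,c>0$ independent of $n$.
\end{prop}
\begin{proof}
The bounds on $\|u_n\|$ and on the energy bound $\|u_n\|_{\e_n}$. Along a subsequence, $u_n(\cdot+y_j^n)$ converges weakly to a solution $W_j$ of \eqref{lim} with $a=V(x_j)$. Since $f$ is subcritical, the convergence is strong in $H^1_{\rm loc}$. By \eqref{mass}, $W_j\ne0$. If $y_i^n-y_j^n$ had a bounded subsequence for some $i\ne j$, then \eqref{mass} would contradict Lemma \ref{nobound} for $W_j$. So $\xi(y^n)\to\infty$.

Let $0\le\phi\le1$ vanish on $\bigcup B(y_j^n,R_0)$, equal $1$ outside $\bigcup B(y_j^n,\Lambda)$, and satisfy $|\nabla\phi|\le C/\Lambda$. Testing $I'_{\e_n}(u_n)$ with $\phi^2u_n$ and using \eqref{tail}, we get
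\begin{equation}\label{tail2}
\tfrac12\|\phi u_n\|_{\e_n}^2\le C\Lambda^{-2}+C\|I_{\e_n}'(u_n)\| .
\end{equation}
As $\Lambda$ is arbitrarily large, this and the local convergence give both limits.

A critical point $u_n$ is positive and satisfies $-\Delta u_n\le C_1u_n^p$. Since $u_n^{p-1}$ is bounded in $L^{(p+1)/(p-1)}$ and $\frac{p+1}{p-1}>\frac N2$, the local estimate for subsolutions gives $\sup_{B(x,1)}u_n\le C\|u_n\|_{L^2(B(x,2))}$. Hence $u_n$ is uniformly bounded, and $u_n\le t_1$ outside $\bigcup B(y_j^n,\Lambda)$ for some fixed $\Lambda$. There $-\Delta u_n+\frac{V_0}2u_n\le0$, and the decay follows by comparison, with $c^2=V_0/2$.
\end{proof}

\begin{prop}\label{PS}
Fix $\e$. Every sequence $u_n\in Z_\e$ with $\sup I_\e(u_n)<\infty$ and $\|I_\e'(u_n)\|\to0$ has a subsequence converging in $H_\e$.
\end{prop}
\begin{proof}
The centers are now bounded. Combine \eqref{tail2} with the local strong convergence.
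\end{proof}

\begin{cor}\label{grad}
Let $D=\M_{m_2}$. If $\limsup I_{\e_n}(u_n)\le\ell E_m$ in Proposition \ref{cc}, then every $x_j$ lies in $\M$ and $\hat\rho_{\e_n}(u_n)\to0$. Consequently there is $\nu>0$ such that, for all small $\e$,
\[
\|I_\e'(u)\|\ge\nu\quad\text{whenever}\quad \rho/4\le\hat\rho_\e(u)<\rho\ \text{ and }\ I_\e(u)\le\ell E_m+\nu .
\]
\end{cor}
\begin{proof}
We have $L_{V(x_j)}(W_j)\ge E_{V(x_j)}\ge E_m$, and equality must hold throughout. So $V(x_j)=m$ and $W_j$ is a translate of an element of $S_m$. Since $\M\subset\Int D$, it follows that $\hat\rho_{\e_n}(u_n)\to0$. The last assertion follows by contradiction.
\end{proof}

\section{An initial path and an intersection property}\label{s4}
\subsection{An initial path}
Apply Lemma \ref{path} with $\delta=\rho/(8\ell)$. Fix $\zeta\in C_c^\infty(\R^N)$ with $0\le\zeta\le1$ and $\zeta=1$ on $O$. Given $a_1,\dots,a_\ell\in[m,m_2]$ and $r\ge R$, choose $U_j\in S_{a_j}$ and put
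\begin{equation}\label{X}
X=\prod_j\M_{a_j},\qquad \E_0=\sum_jE_{a_j},\qquad A_\e=\{(x,s)\in X\times[-1,1]^\ell\mid\xi(x)\ge\e r\}.
\end{equation}
Let $\partial A_\e$ be the subset of $A_\e$ where $\xi(x)=\e r$ or some $|s_j|=1$. Define a continuous map $\gamma_\e:A_\e\to H_\e$ by
\[
\gamma_\e(x,s)=\max_{1\le j\le\ell}u_j,\qquad u_j=\zeta(\e\,\cdot)\,U_j^{s_j}(\cdot-x_j/\e).
\]

\begin{prop}\label{init}
There are $r\ge R$, $\mu>0$ and $m_3\in(m,m_2]$ such that the following hold for any $a_1,\dots,a_\ell\in[m,m_3]$ and all small $\e$.
\begin{enumerate}[\upshape(i)]
\item $\hat\rho_\e(\gamma_\e)\le\rho/4$, and $\Upsilon(\gamma_\e(x,s))$ has a continuous ordering $z$ with $|z_j-x_j/\e|\le2R_0$.
\item With this ordering, $\pm Q_j(\gamma_\e(x,s),z)\ge\kappa/2$ if $s_j=\pm1$.
\item As $\e\to0$, $I_\e(\gamma_\e)\le\E_0+o(1)$ on $A_\e$ and $I_\e(\gamma_\e)\le\E_0-\mu+o(1)$ on $\partial A_\e$, uniformly.
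\end{enumerate}
\end{prop}
\begin{proof}
The functions $U^s$, with $U\in S_a$, $a\in[m,m_1]$ and $|s|\le1$, form a compact set $\mathcal K\subset H^1$. They are positive, radial and nonincreasing, so they are bounded by $C|x|^{-N/2}$. Partition $\R^N$ into measurable sets $G_j$ with $\gamma_\e=u_j$ on $G_j$. At a point outside $G_j$ we have $u_j\le u_i$ for some $i\ne j$, and the point is at distance at least $r/2$ from $x_i/\e$ or from $x_j/\e$. Therefore
\[
u_j\le\omega:=C(r/2)^{-N/2}\quad\text{outside }G_j .
\]
By Dini's theorem, $\|\min\{w,\omega\}\|\to0$ as $\omega\to0$, uniformly in $w\in\mathcal K$. It follows that
\[
\Big\|\gamma_\e-\sum_jU_j^{s_j}(\cdot-x_j/\e)\Big\|
\]
is uniformly small if $r$ is large and $\e$ is small. By Lemma \ref{cpt}, $U_j$ is close to $S_m$ if $m_3$ is close to $m$. This gives (i). It also shows that $\|\chi_j\gamma_\e-U_j^{s_j}(\cdot-x_j/\e)\|$ is uniformly small. Since $|V(\e z_j)-a_j|\le m_3-m+o(1)$, (ii) follows from Lemma \ref{path}. We now fix $r$, so large that also $\omega\le t_1$, and we fix $m_3$.

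By \eqref{fb}, the energy density of $u_j$ is at least $\frac{V_0}4u_j^2$ outside $G_j$. Hence
\[
I_\e(\gamma_\e)\le\sum_jI_\e(u_j)-\frac{V_0}4\sum_j\int_{\R^N\setminus G_j}u_j^2 .
\]
Moreover $I_\e(u_j)=L_{V(x_j)}(U_j^{s_j})+o(1)\le L_{a_j}(U_j^{s_j})+o(1)$. This proves the bound on $A_\e$, and the bound where some $|s_j|=1$ provided $\mu\le\kappa$. If $|x_i-x_j|=\e r$, the last sum is at least $\int\min\{u_i,u_j\}^2$, which is at least
\[
\min\Big\{\int\min\{w,w'(\cdot-y)\}^2\ \Big|\ w,w'\in\mathcal K,\ |y|=r\Big\}-o(1).
\]
This minimum is positive by compactness, which proves (iii).
\end{proof}

\subsection{An intersection property}
For $\beta\ge0$, and with $X$ and $\E_0$ as in \eqref{X}, put
\[
\Delta_\beta=\{x\in\Omega^\ell\mid\xi(x)\le\beta\},\qquad Y_\beta=\Delta_\beta\cup\{x\in\Omega^\ell\mid\E(x)\le\E_0+\beta\}.
\]
Note that $X\subset Y_0$.

\begin{prop}\label{class}
Assume \textup{(W1)} or \textup{(W2)}, and let $m_1$ be close enough to $m$. For every $a^*\in(m,m_2]$ there are $a_1,\dots,a_\ell\in[m,a^*]$, $\beta>0$, a locally constant sheaf $\LL$ of vector spaces on $\Omega^\ell$, and $\alpha\in H^*(Y_\beta;\LL)$, such that $\alpha|_X\ne0$ and $\alpha|_{\Delta_\beta}=0$.
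\end{prop}
\begin{proof}
By continuity it suffices to find such a class with $\beta=0$.

Assume (W1). Take $m_1$ so close to $m$ that the sheaf of Lemma \ref{top1} is defined on $\Omega^\ell$, and take all $a_j=m$. Then $Y_0=\M^\ell\cup\Delta_0$. By the Mayer--Vietoris sequence, the class of Lemma \ref{top1} and the zero class on $\Delta_0$ are restrictions of a class on $Y_0$.

Now assume that (W2) holds and (W1) fails. Then $\M$ has no cohomology in positive degrees. We use the constant sheaf $\Bbbk$. By (W2) and continuity, there are $c_1\in(m,a^*]$ and a class $\alpha_1\in H^*(\M_{c_1})$ of positive degree which is nonzero on some $\M_a$ with $a<c_1$. By continuity there is a least such $a$, which we call $a_1$, and $a_1>m$. Repeating this below $a_1$, we obtain
\[
m<a_\ell<c_\ell<\dots<a_2<c_2<a_1<c_1\le a^*
\]
and classes $\alpha_j\in H^*(\M_{c_j})$ which are nonzero on $\M_{a_j}$ and zero on $\M_b$ for $b<a_j$. Choose $b_j\in(m,a_j)$ so close to $a_j$ that the intervals $[b_j,c_j]$ are disjoint and
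\begin{equation}\label{gap}
\sum_i(E_{a_i}-E_{b_i})<\min_j(E_{c_j}-E_{a_j}).
\end{equation}
Each $\alpha_j$ lifts to $H_c^*(\M_{c_j}\setminus\M_{b_j})$. The product of the lifts is a compactly supported class on $G=\prod_j(\M_{c_j}\setminus\M_{b_j})$, a set disjoint from $\Delta_0$. If $x\in G\cap Y_0$, then $\E(x)\le\E_0$, and \eqref{gap} gives $V(x_j)<c_j$ for all $j$. So $G\cap Y_0$ is closed in $G$ and open in $Y_0$. Restrict the product to $G\cap Y_0$ and extend it by zero to a class $\alpha$ on $Y_0$. This class vanishes on $\Delta_0$. Its restriction to $X$ is the product of the classes $\alpha_j|_{\M_{a_j}}$, which is nonzero by the K\"unneth formula.
\end{proof}

\begin{prop}\label{inter}
With the data of Proposition \ref{class}, let $T=[0,1]\times X\times[-1,1]^\ell$. Let $\Phi:T\to\Omega^\ell$ and $Q:T\to\R^\ell$ be continuous, with $\Phi(0,x,s)=x$ and with $\pm Q_j>0$ where $s_j=\pm1$. If $\Phi$ maps $\Sigma=Q^{-1}(0)$ into $Y_\beta$, then $\xi(\Phi(1,x,s))>\beta$ for some $(1,x,s)\in\Sigma$.
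\end{prop}
\begin{proof}
Let $\pi:T\to X$ be the projection and let $T'\subset T$ be the set where some $|s_j|=1$. The sheaf $\Phi^*\LL$ is locally constant and equals $\pi^*\LL$ on the slice $\tau=0$. So we may identify the two sheaves on $T$, and we use them as coefficients.

Let $e$ generate $H^\ell(\R^\ell,\R^\ell\setminus\{0\};\Bbbk)$. By continuity, $(\Phi|_\Sigma)^*\alpha$ extends to an open neighborhood $G$ of $\Sigma$, and two extensions agree on a smaller neighborhood. The cup product of an extension with $Q^*e$ lies in $H^*(G,G\setminus\Sigma)=H^*(T,T\setminus\Sigma)$. Since $T'\cap\Sigma=\emptyset$, it defines a class $\varpi\in H^*(T,T')$. This construction commutes with restriction to the slices $\tau=\text{const}$.

On the slice $\tau=0$ we may use $\pi^*(\alpha|_X)$ as the extension. There $Q$ is linearly homotopic to $(x,s)\mapsto s$ through maps without zeros on $T'$. So $\varpi$ restricts to the product of $\alpha|_X$ with a generator of $H^\ell([-1,1]^\ell,\partial[-1,1]^\ell)$, which is nonzero. By homotopy invariance, $\varpi$ is also nonzero on the slice $\tau=1$. Hence $\Phi^*\alpha$ is nonzero on $\Sigma\cap\{\tau=1\}$, and $\Phi$ cannot map this set into $\Delta_\beta$.
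\end{proof}

\section{Deformation argument}\label{s5}
By Lemma \ref{top2} we may assume (W1) or (W2).

\begin{prop}\label{exist}
For every $\eta>0$ and all sufficiently small $\e$, $I_\e$ has a critical point $u\in Z_\e$ with $I_\e(u)\le\ell E_m+\eta$.
\end{prop}
\begin{proof}
We may assume that $\eta\le\min\{\nu,\mu/4\}$ and $12\eta<\nu\rho$. Choose $a^*\in(m,m_3]$ with $\ell(E_{a^*}-E_m)\le\eta/2$, and take $a_j$ and $\beta$ from Proposition \ref{class}. By Proposition \ref{init}, for small $\e$,
\[
I_\e(\gamma_\e)\le\ell E_m+\eta\ \text{ on }A_\e,\qquad I_\e(\gamma_\e)\le\ell E_m-2\eta\ \text{ on }\partial A_\e .
\]
Suppose that the assertion fails for some small $\e$.

\smallskip\noindent\textbf{Step 1. The deformation.}
On the set of regular points of $I_\e$ take a locally Lipschitz field $\mathcal V$ with $\|\mathcal V\|_\e\le1$ and $I_\e'(u)\mathcal V(u)\ge\frac12\|I_\e'(u)\|$. Let $\varphi:\R\to[0,1]$ be Lipschitz, zero below $\ell E_m-2\eta$ and one above $\ell E_m-\eta$. Consider the solutions of
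\[
\dot u=-\varphi(I_\e(u))\mathcal V(u)
\]
starting on $\gamma_\e(A_\e)$. Each loses at most $3\eta$ of energy in total. By Corollary \ref{grad}, passing from $\hat\rho_\e=\rho/4$ to $\hat\rho_\e=3\rho/4$ would cost at least $\nu\rho/4>3\eta$. So the solutions stay in the closed set
\[
\{\hat\rho_\e\le3\rho/4,\ I_\e\le\ell E_m+\eta\}.
\]
On this set $\|I_\e'\|$ is bounded away from zero, by Proposition \ref{PS}. Hence the solutions are global, and all of them reach $\{I_\e\le\ell E_m-\eta\}$ within a common finite time. Rescaling time, we obtain a continuous $h:[0,1]\times A_\e\to Z_\e$ which starts at $\gamma_\e$, is stationary on $\partial A_\e$, and satisfies
\begin{equation}\label{hb}
I_\e(h(\tau,x,s))\le\E_0+o(1),\qquad I_\e(h(1,x,s))\le\ell E_m-\eta .
\end{equation}

\smallskip\noindent\textbf{Step 2. The finite-dimensional maps.}
Ordered configurations of $\ell$ distinct points form a covering space of the unordered ones. By homotopy lifting, the ordering in Proposition \ref{init}(i) extends to a continuous ordering $z(\tau,x,s)$ of $\Upsilon(h(\tau,x,s))$. Define
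\[
\Phi(\tau,x,s)=\begin{cases}x+\e z(\tau,x,s)-\e z(0,x,s)&\text{if }(x,s)\in A_\e,\\ x&\text{otherwise.}\end{cases}
\]
This map is continuous on $T$, because $h$ is stationary on $\partial A_\e$. On $[0,1]\times A_\e$ we have $|\Phi_j-\e z_j|\le2R_0\e$, so $\Phi$ takes values in $\Omega^\ell$.

On $[0,1]\times A_\e$ let $Q_j$ be $Q_j(h,z)$, truncated to the interval $[-\kappa/2,\kappa/2]$. On the faces $s_j=\pm1$ of $T$ put $Q_j=\pm\kappa/2$. These definitions agree, by Proposition \ref{init}(ii). Extend $Q_j$ to $T$ by Tietze's theorem.

\smallskip\noindent\textbf{Step 3. The contradiction.}
Consider a zero of $Q$ at which $\xi(\Phi)>\beta$. Since $\e r<\beta$, it lies in $[0,1]\times A_\e$, and $\xi(z)\ge\beta/\e-4R_0$ there. Lemma \ref{lower} gives
\begin{equation}\label{key}
\E(\Phi)\le I_\e(h)+o(1)
\end{equation}
at this point. By the first inequality in \eqref{hb}, $\Phi$ therefore maps $Q^{-1}(0)$ into $Y_\beta$. Proposition \ref{inter} now provides such a zero with $\tau=1$. There \eqref{hb} and \eqref{key} give $\ell E_m\le\ell E_m-\eta+o(1)$, which is false for small $\e$.
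\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $\eta$ tend to zero slowly with $\e$, we obtain critical points $u_\e\in Z_\e$ for all small $\e$, with $\limsup I_\e(u_\e)\le\ell E_m$. Choose $U_\e^j$ and $y_\e$ attaining $\hat\rho_\e(u_\e)$. Proposition \ref{cc} and Corollary \ref{grad}, applied to arbitrary sequences $\e_n\to0$, show that $\hat\rho_\e(u_\e)\to0$, $\xi(y_\e)\to\infty$ and $\dist(\e y_{\e,j},\M)\to0$. Thus $v_\e=u_\e(\cdot/\e)$ is an $\ell$-bump family at $\M$.
\end{proof}

\section{Sharpness of the condition on the well}\label{s6}
Let $K=K_1\cup\dots\cup K_k$ be as in Theorem \ref{converse}, and fix $q_i\in K_i$. The potential will be a limit of potentials that have only $k$ critical points near $K$. All of them have infimum $m$, so for each $\ell$ the constants $R_0,\rho,R$ are the same for all. Given a compact neighborhood $D$ of $K$, we call $V$ \emph{simple} if
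\begin{itemize}
\item $V$ is smooth and bounded, and $V>m$ off $\{q_1,\dots,q_k\}$;
\item the $q_i$ are the only critical points of $V$ in $D$;
\item $V(x)=m+b_i|x-q_i|^2$ near $q_i$, for some $b_i>0$.
\end{itemize}
The next proposition is a version, for continuous $f$, of the nonexistence theorem of \cite{KW}.

\begin{prop}\label{non}
If $V$ is simple and $\ell>k$, then $I_\e$ has no critical point in $Z_\e$ for small $\e$.
\end{prop}
\begin{proof}
Suppose that $u_n\in Z_{\e_n}$ are critical points and $\e_n\to0$. Since $V$ is bounded, Proposition \ref{cc} applies. The $u_n$ are uniformly bounded, so $|\nabla u_n|\le Cu_n$ by Harnack's inequality. In particular $u_n(\cdot+y_j^n)\to W_j$ locally uniformly.

Let $\phi\in C_c^\infty(\R^N)$ equal $1$ near $x_j$ and vanish near the $x_i$ different from $x_j$. Multiply the equation by $\phi(\e_nx)\nabla u_n$, integrate by parts, and divide by $\e_n$. The terms containing $\nabla\phi$ tend to zero, and we obtain $\nabla V(x_j)\sum_{x_i=x_j}\|W_i\|_2^2=0$. So every $x_j$ is one of the $q_i$. Since $\ell>k$, we may assume that $x_1=x_2=q_1=0$. Since $|y_1^n-y_2^n|\to\infty$, we may also assume that the first coordinate of $y_1^n$ tends to infinity in absolute value.

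Fix a small $\beta>0$. Apply Lemma \ref{sym} to $u_n$ with $a=m$, $b=b_1\e_n^2$ and $\Lambda=\beta/\e_n$. By the decay estimate we can take $\delta=Ce^{-c'/\e_n}$ with $c'>0$. By (S2), the resulting functions $w=w_n$ satisfy
\begin{equation}\label{up}
\limsup_{t\downarrow0}\frac1t\int|x|^2\big(w^2-(w^t)^2\big)\le C\e_n^{-N-3}e^{-c'/\e_n}\to0 .
\end{equation}

We bound the left side from below. Write $x=(\tau,x')$ and $J=\{\tau\mid w(\tau,x')>\lambda\}$. Then
\[
\int|x|^2\big(w^2-(w^t)^2\big)=\int_{\R^{N-1}}\int_0^\infty2\lambda\Big(\int_J\tau^2d\tau-\int_{J^t}\tau^2d\tau\Big)d\lambda\,dx' .
\]
By Sard's theorem on the line, for a.e.\ $(x',\lambda)$ the set $J$ is a finite union of intervals with disjoint closures. An interval of length $l$ and midpoint $c$ contributes $lc^2+l^3/12$ to $\int_J\tau^2$. So the inner difference is nonnegative, and its derivative at $t=0$ is $2\sum lc^2$, summed over the intervals of $J$.

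Choose $\lambda_0>0$ with $W_1>3\lambda_0$ on $\overline B_1$, and $r_1>1$ with $W_1<\lambda_0/2$ on $\partial B_{r_1}$. For large $n$ we have $w>2\lambda_0$ on $B(y_1^n,1)$ and $w<\lambda_0$ on $\partial B(y_1^n,r_1)$. Let $\lambda_0<\lambda<2\lambda_0$, and let the line determined by $x'$ meet $B(y_1^n,1/2)$. Then $J$ has a component of length at least $1$ inside $B(y_1^n,r_1)$, and its midpoint satisfies $|c|\ge1$. By Fatou's lemma, the left side of \eqref{up} is at least a positive constant independent of $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Every neighborhood of $K$ contains disjoint open sets $G^i\supset K_i$ with diffeomorphisms $\phi_i:G^i\to\R^N$. Since any germ of a diffeomorphism of $\R^N$ extends to a global one, we can arrange that $\phi_i(x)=x-q_i$ near $q_i$. We call such a family a \emph{system of charts}.

Fix one system and a number $\Theta>\max_i\max_{K_i}|\phi_i|^2$, and put $D=\bigcup_i\{|\phi_i|^2\le\Theta\}$. Let $\vartheta:[0,\infty)\to[0,1)$ be smooth and nondecreasing, a positive multiple of the identity on $[0,\Theta]$, and constant near infinity. Put $V_1=m+\vartheta(|\phi_i|^2)$ on $G^i$, and extend it by its constant value. Then $V_1$ is simple. Put $G_0=\Int D$.

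Suppose that $V_n$ is simple, with $V_n\le m+1$ everywhere and $V_n<m+1/n$ on $K$. By Proposition \ref{non}, there is $\e_n<1/n$ such that the functional of $V_n$ has no critical point in $Z_{\e_n}$ for any $\ell$ with $k<\ell\le n$. We claim that every sufficiently small open neighborhood $G_n$ of $K$ has the following property.

\smallskip
$(*)$ If $\tilde V$ is continuous, $m\le\tilde V\le m+1$ and $\tilde V=V_n$ off $G_n$, then for $k<\ell\le n$ the functional of $\tilde V$ at $\e=\e_n$ has no critical point with $\hat\rho_{\e_n}\le\rho/2$.
\smallskip

Otherwise, since $|K|=0$, there would be such potentials converging to $V_n$ in $L^{(p+1)/(p-1)}$, with critical points for one fixed $\ell$. These critical points would form a Palais--Smale sequence for the functional of $V_n$. By Proposition \ref{PS}, a subsequence would converge to a critical point in $Z_{\e_n}$. This proves the claim.

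Choose $G_n\subset G_{n-1}$ with property $(*)$, within distance $1/n$ of $K$, and such that $V_n<m+1/n$ on $G_n$. Take a system of charts inside $G_n$. For small $\lambda>0$, a radial contraction in each chart gives a diffeomorphism $g_n$ of $\R^N$, compactly supported in $G_n$, which equals $\phi_i^{-1}(\lambda\phi_i)$ near $K_i$. Near $q_i$ we have $g_n(x)=q_i+\lambda(x-q_i)$, and $g_n(D)=D$. So $V_{n+1}=V_n\circ g_n$ is simple. If $\lambda$ is small enough, then $V_{n+1}<m+1/(n+1)$ on $K$, and the induction continues.

For $j\ge n$ we have $V_j=V_n$ off $G_n$ and $m\le V_j<m+1/n$ on $G_n$. Hence $V_j$ converges uniformly to a continuous $V$, and $V=m$ on $K$. Near any point off $K$, $V$ coincides with some $V_n$, so it is smooth and larger than $m$ there. Property $(*)$ applies to $\tilde V=V$ for every $n$. An $\ell$-bump family at $K$ along a subsequence of $(\e_n)$ would give critical points with $\hat\rho_{\e_n}\to0$. For $\ell>k$ this contradicts $(*)$.
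\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Part (i) follows from Theorems \ref{main} and \ref{converse}. The sets in (ii) have measure zero, so it suffices to show that a cell-like set $K$ as in (ii) is cellular. By McMillan's criterion (\cite{Mc1}; see also \cite[Section 18]{Dav}), a cell-like $K\subset\R^N$ with $N\ge5$ is cellular if each neighborhood $G$ contains a neighborhood $G'$ such that loops in $G'\setminus K$ are null-homotopic in $G\setminus K$.

If $\mathcal H^{N-2}(K)=0$, take $G'$ null-homotopic in $G$. Almost every small translate of a piecewise linear disc misses $K$, so the criterion holds.

If $K\subset\R^{N-1}\times\{0\}$, we may assume $G=G_1\times(-\delta,\delta)$. Take $G'=G_2\times(-\delta,\delta)$, where $G_2$ is a connected open neighborhood of $K$ that is null-homotopic in $G_1$. By Alexander duality $G_2\setminus K$ is connected. By van Kampen's theorem, $\pi_1(G'\setminus K)$ is generated by loops in the upper and in the lower half. These contract in the corresponding halves of $G\setminus K$.
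\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{top1}]
If $\M$ has at least $\ell$ components, it is a disjoint union of nonempty closed sets $K_1,\dots,K_\ell$. The indicator function of $K_1\times\dots\times K_\ell$ is then a suitable class of degree zero.

Otherwise $\M$ has finitely many components, and one of them, $K$, is not cell-like. Call a sheaf \emph{admissible} if it is a locally constant sheaf of $\Bbbk$-vector spaces on some neighborhood of $\M$.

\smallskip\noindent\textbf{Step 1.} \emph{For some field $\Bbbk$, some admissible $\F$ and some $d\ge1$, we have $H^d(\M;\F)\ne0$.}

Let $G$ be a connected open neighborhood of $K$ in which $K$ is not null-homotopic, and whose closure misses $\M\setminus K$. It suffices to construct $\F$ on $G$ with $H^d(K;\F)\neq0$, and to take $\F=0$ near $\M\setminus K$. Fix a base point in $K$ and put $\Gamma=\pi_1(G)$. For each connected open $G'$ with $K\subset G'\subset G$, let $\Gamma(G')$ be the image of $\pi_1(G')$ in $\Gamma$.

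Suppose first that no $\Gamma(G')$ is trivial. If all are infinite, take $\Bbbk=\mathbb Q$. If not, one of least order is contained in all the others, and we take a field whose characteristic divides that order. In both cases, every element of $\Bbbk[\Gamma]$ that is invariant under some $\Gamma(G')$ has augmentation zero. Let $\mathcal A$ be the locally constant sheaf on $G$ given by the regular representation $\Bbbk[\Gamma]$, and let $\F$ be the kernel of the augmentation $\mathcal A\to\Bbbk$. If $H^1(K;\F)=0$, then the section $1$ lifts to a section of $\mathcal A$ over $K$, and hence over some $G'$. Its value at the base point is $\Gamma(G')$-invariant and has augmentation one. This is impossible, so $H^1(K;\F)\neq0$.

Suppose next that some $\Gamma(G')$ is trivial. Then the inclusion of $G'$ lifts to the universal cover $\tilde G$. Assume that $H^d(K;\Bbbk)=0$ for all prime fields and all $d\ge1$. By the universal coefficient theorem for compact spaces, the positive-degree cohomology of $K$ then vanishes with coefficients in $\Z$, and hence in every abelian group. On a polyhedral neighborhood $P$ of $K$, the first obstruction to contracting the lift lies in some $H^d(P;\pi_d(\tilde G))$ with $2\le d\le N$. The coefficients are constant, because $\tilde G$ is simply connected. By continuity the obstruction vanishes on a smaller polyhedral neighborhood. After at most $N$ such steps the lift is null-homotopic, contrary to the choice of $G$. So in this case a constant sheaf works.

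\smallskip\noindent\textbf{Step 2.}
Keep this field. Let $d$ be the largest degree in which some admissible sheaf has nonzero cohomology on $\M$, so that $1\le d\le N$. Let $\Delta^n\subset\M^n$ be the set where two coordinates coincide, and put $\mathcal C^n=\M^n\setminus\Delta^n$. We claim that, for every external tensor product $\LL$ of $n$ admissible sheaves,
\begin{equation}\label{van}
H^j(\Delta^n;\LL)=0\quad\text{for }j>d(n-1),\qquad H_c^j(\mathcal C^n;\LL)=0\quad\text{for }j>dn .
\end{equation}
This is clear for $n=1$. For $n>1$, filter $\Delta^n$ by the closed sets of points with at most $i$ distinct coordinates, $i<n$. The $i$-th difference of this filtration is a finite topological sum of copies of $\mathcal C^i$. On each copy $\LL$ is an external product of $i$ admissible sheaves, since tensor products of admissible sheaves are admissible. The induction hypothesis and the exact sequences of the filtration give the first assertion. The second follows from the exact sequence
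\[
H^{j-1}(\Delta^n;\LL)\to H_c^j(\mathcal C^n;\LL)\to H^j(\M^n;\LL).
\]
Indeed, if $j>dn$, the left term vanishes because $j-1>d(n-1)$, and the right term vanishes by the K\"unneth formula.

Finally take an admissible $\F$ and $0\ne\alpha_0\in H^d(\M;\F)$. The product $\alpha_0\times\dots\times\alpha_0$ is a nonzero class of degree $d\ell$ on $\M^\ell$. By \eqref{van} it vanishes on $\Delta^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top2}]
For $N=2$, a cell-like set is connected and has connected complement. It is therefore cellular, by the Riemann mapping theorem applied to its complement in the sphere. So (W3) implies (W1).

Let $N=3$, and suppose that (W1) and (W2) fail. Then $\M$ has fewer than $\ell$ components, all cell-like, and $H^1(\M_a;\Z_2)=0$ for all $a>m$ close to $m$. We show that each component $K$ is cellular, so that (W3) fails. We work in $S^3=\R^3\cup\{\infty\}$, with smooth submanifolds.

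Let $G\subset O$ be an open neighborhood of $K$ that misses $\M\setminus K$. By Alexander duality $S^3\setminus K$ is connected. So there is a compact connected $3$-manifold $C\subset S^3\setminus K$ with $S^3\setminus G\subset\Int C$. Fix $m<a'<a''$ close to $m$, with $V>a''$ on $\partial C$. Let $A$ be a compact connected $3$-manifold neighborhood of $K$ in $\{V<a'\}\setminus C$, and put $P=S^3\setminus\Int(A\cup C)$.

It suffices to find a sphere in $\Int P$ that separates $A$ from $C$. By Alexander's theorem, such a sphere bounds a ball that contains $K$ and lies in $G$. Suppose there is none. Then, again by Alexander's theorem, every sphere in $\Int P$ bounds a ball in $P$. Haken's finiteness theorem \cite[Chapter III]{Ja} gives a number $n$ such that, among any $n$ disjoint closed connected incompressible surfaces of positive genus in $\Int P$, two are parallel.

Choose $a'=b_0<b_1<\dots<b_n=a''$. Regular level sets of a smooth approximation of $V$ provide closed connected surfaces $F_i\subset\Int P\cap\{b_{i-1}<V<b_i\}$ such that
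\begin{enumerate}[(a)]
\item each $F_i$ separates $A$ from $C$;
\item loops on different $F_i$ have even linking number.
\end{enumerate}
To check (b), let $i<j$. Then $F_i\subset\M_{b_i}$ and $F_j\subset S^3\setminus\M_{b_i}$, while $H_1(S^3\setminus\M_{b_i};\Z_2)\cong H^1(\M_{b_i};\Z_2)=0$.

Among all systems of $n$ disjoint closed connected surfaces in $\Int P$ that satisfy (a) and (b), take one of least total genus. None of its surfaces is a sphere. Suppose that one is compressible in $P$. The innermost circle argument then gives a compressing disc for some $F_j$ whose interior misses the whole system. Compress $F_j$ along this disc, and keep a component that separates $A$ from $C$. This component has smaller genus. Every loop on it can be pushed, within it, off the new discs and into the old $F_j$. So (b) is preserved, which contradicts minimality.

Thus all the $F_i$ are incompressible, and two of them, $F_i$ and $F_j$, are parallel. Take loops $\gamma,\gamma'$ on $F_i$ that cross exactly once, and let $\gamma_+,\gamma_+'$ be their parallel copies on $F_j$. Then $\operatorname{lk}(\gamma,\gamma_+')-\operatorname{lk}(\gamma',\gamma_+)=\pm1$, which contradicts (b).
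\end{proof}

\end{document}
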